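\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\GT}{\Gamma^{(\mathrm{T})}}
\newcommand{\trA}[1]{\mathrm{tr}_1\{#1\}}
\newcommand{\trB}[1]{\mathrm{tr}_2\{#1\}}
\newcommand{\nG}[1]{\|#1\|_{\mathrm{G}}}
\newcommand{\nP}[1]{\|#1\|_{\mathrm{P}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{The Fermion Correlation Estimate\\ as a Triangle Inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bach, Kn\"orr and Menge that Bach's
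correlation estimate requires only the G- and P-Conditions. It consists of
the triangle inequality for $X=\gamma X+(1-\gamma)X$ in the seminorm defined
by the G-Condition, and it lowers their constant from $10$ to $3$. Refining
one step gives the constant $2$, which is optimal.

\medskip\noindent
Mathematics Subject Classification: 81V70, 81V45, 81V55

\noindent
Keywords and Phrases: Reduced density matrices, correlation inequality,
G-Condition, optimal constant
\end{abstract}


\section{Introduction}

Consider $N$ electrons in the Coulomb field of $K$ static nuclei, with
Hamiltonian
\begin{align*}
H^{(N)}=\sum_{n=1}^N\Big(-\Delta_{x_n}-\sum_{j=1}^K\frac{Z_j}{|x_n-R_j|}\Big)
+\sum_{n<m}\frac{1}{|x_n-x_m|}.
\end{align*}
The energy of a state is determined by its one- and two-particle density
matrices $\gamma$ and $\Gamma$. Hartree--Fock theory neglects the truncated
part
\begin{align*}
\GT:=\Gamma-(1-\Ex)(\gamma\otimes\gamma),
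\qquad \Ex(f\otimes g):=g\otimes f .
\end{align*}
To control the error, one needs a lower bound on the Coulomb repulsion
carried by $\GT$. By a formula of Fefferman and de la Llave \cite{FL}, the
repulsion is a positive superposition of operators $X\otimes X$, where $X$ is
an orthogonal projection. For these, Bach \cite{B92} proved the correlation
estimate
\begin{align}\label{corr}
\trB{(X\otimes X)\GT}\ \geq\
-\,\trA{X\gamma}\,\min\Big\{1;\ C\sqrt{\trA{X(\gamma-\gamma^2)}}\Big\}
\end{align}
with $C=7.554$. He deduced that the Hartree--Fock energy of a neutral atom of
nuclear charge $Z$ is correct up to $o(Z^{5/3})$; see also \cite{B93}.

Bach, Kn\"orr and Menge \cite{BKM} showed that $(\gamma,\Gamma)$ need not come
from a state. They obtained \eqref{corr}, with $C=10$, from two necessary
conditions for representability, the G- and P-Conditions of Garrod and Percus
\cite{GP} and Coleman \cite{Co}. Our aim is a simpler proof of their theorem.
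The terminology is recalled in Section~\ref{sec:GP}.

\begin{thm}\label{main}
Every admissible pair $(\gamma,\Gamma)$ obeying the G- and P-Conditions
satisfies \eqref{corr} with $C=3$, for all orthogonal projections $X$.
\end{thm}

The proof in \cite{BKM}, following \cite{B92}, cuts the spectrum of $\gamma$
at $\frac12$ and inserts the two spectral projections on both sides of both
factors of $X\otimes X$. The sixteen resulting terms are sorted into three
groups, each with its own estimates. We use neither the cut nor the
expansion. We read \eqref{corr} as a lower bound on a seminorm of $X$, and
write $X=\gamma X+(1-\gamma)X$. The first summand is small by the
P-Condition, and the second is large by the G-Condition for its adjoint. The
triangle inequality then gives the theorem. This argument is complete at the
end of Section~\ref{sec:proof}. Section~\ref{sec:sharp} is a supplement,
showing that the best constant is $C=2$.

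Another approach to \eqref{corr} is due to Graf and Solovej \cite{GS}. It
works with operator inequalities on the many-particle space, and so
presupposes a state. Several of our ingredients have precedents. The
Cauchy--Schwarz inequality for the forms given by G and P, and the use of
rank-one test operators in G, appear in \cite[Sections 4.1--4.3]{BKM}.
Christiansen \cite{Ch} uses the splitting $1=\gamma+(1-\gamma)$ to bound the
Hilbert--Schmidt norm of $\GT$ for $N$-particle states.
Lemma~\ref{lem:large} is a version of the familiar device of producing the
exchange term by commuting a particle--hole operator with its adjoint,
cf.~\cite{GS}. What shortens the proof is that $X$ has to be split on one
side only. This is made possible by Lemma~\ref{lem:small}.


\section{Reduced Density Matrices}

Throughout, $\fh$ is a separable complex Hilbert space whose scalar product
is antilinear in the first argument. The traces on $\fh$ and $\fh\otimes\fh$
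are written $\mathrm{tr}_1$ and $\mathrm{tr}_2$. A density matrix $\rho$ on
$\bigwedge^N\fh$ has the reduced density matrices $\gamma$ and $\Gamma$
determined by
\begin{align}\label{rdm}
\trA{A\gamma}=\mathrm{tr}\Big\{\rho\sum_{i}A_i\Big\},\qquad
\trB{(A\otimes B)\Gamma}=\mathrm{tr}\Big\{\rho\sum_{i\neq j}A_iB_j\Big\}
\end{align}
for $A,B\in\cB(\fh)$, where $A_i$ is $A$ acting on the $i$-th particle. Pairs
$(\gamma,\Gamma)$ of this form are called $N$-representable. The proof of
Theorem~\ref{main} makes no use of \eqref{rdm}.


\section{The G- and P-Conditions as Seminorms}\label{sec:GP}

We adopt the hypotheses of \cite{BKM}.

\begin{defn}
A pair of trace class operators, $\gamma$ on $\fh$ and $\Gamma$ on
$\fh\otimes\fh$, is \emph{admissible} if $0\leq\gamma\leq1$,
$\trA{\gamma}=N\in\mathbb{N}$, and $\Ex\,\Gamma=\Gamma\,\Ex=-\Gamma$. For such
a pair, the P- and G-Conditions are
\begin{itemize}
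\item[(P)] $\Gamma\geq0$,
\item[(G)] $\trB{(A^*\otimes A)(\Gamma+\Ex(\gamma\otimes1))}
\geq|\trA{A\gamma}|^2$ for all $A\in\cB(\fh)$.
\end{itemize}
\end{defn}

From now on, $(\gamma,\Gamma)$ is an admissible pair obeying (G) and (P).
Since $\trB{(A^*\otimes A)\Ex(\gamma\otimes1)}=\trA{A^*A\gamma}$, the two
conditions say that
\begin{align}
\nG{A}^2&:=\trB{(A^*\otimes A)\Gamma}+\trA{A^*A\gamma}-|\trA{A\gamma}|^2,
\label{defG}\\
\nP{\Phi}^2&:=\la\Phi|\Gamma\Phi\ra \nonumber
\end{align}
are nonnegative for all $A\in\cB(\fh)$ and $\Phi\in\fh\otimes\fh$. Each is the
diagonal of a sesquilinear form, so $\nG{\cdot}$ and $\nP{\cdot}$ are
seminorms. The first is continuous in the operator norm, because
$\nG{A}^2\leq(\trB{\Gamma}+N)\|A\|_{\mathrm{op}}^2$. The following identity
links the two.

\begin{lem}
For all $u,v\in\fh$,
\begin{align}\label{rankone}
\nG{\,|u\ra\la v|\,}^2+\nP{u\otimes v}^2
=\|u\|^2\la v|\gamma v\ra-|\la v|\gamma u\ra|^2 .
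\end{align}
\end{lem}

\begin{proof}
Take $A=|u\ra\la v|$ in \eqref{defG}. The first term is
$\la u\otimes v|\Gamma(v\otimes u)\ra$, which equals $-\nP{u\otimes v}^2$
since $\Gamma\,\Ex=-\Gamma$. The other two terms form the right side of
\eqref{rankone}.
\end{proof}

\begin{rem}\label{rem:rep}
An $N$-representable pair is admissible and obeys (P). It also obeys (G),
since by \eqref{rdm} the right side of \eqref{defG} is the variance
$\mathrm{tr}\{\rho S^*S\}-|\mathrm{tr}\{\rho S\}|^2$ of $S=\sum_iA_i$.
\end{rem}


\section{The Correlation Inequality from the Triangle Inequality}
\label{sec:proof}

\subsection{Preparation}

Fix an orthogonal projection $X$ and an orthonormal basis $\{x_r\}$, finite or
infinite, of its range. Introduce the nonnegative numbers
\begin{align*}
a:=\sqrt{\trA{X(\gamma-\gamma^2)}},\qquad b:=\trA{X\gamma},\qquad
e:=\trA{X\gamma X\gamma},
\end{align*}
and put $D:=-\trB{(X\otimes X)\GT}$. Theorem~\ref{main} asserts that
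$D\leq b\min\{1;3a\}$. By the definition of $\GT$ and by \eqref{defG},
\begin{align}\label{D}
D\ =\ b^2-e-\trB{(X\otimes X)\Gamma}\ =\ b-e-\nG{X}^2 .
\end{align}
Applying (P) to the first expression and (G) to the second, we get
\begin{align}\label{trivial}
D\leq b\min\{1;\,b\}.
\end{align}

\subsection{Estimation of $\gamma X$}

\begin{lem}\label{lem:small}
$\nG{\gamma X}\leq a\sqrt{b-a^2}$.
\end{lem}

\begin{proof}
For $u=\gamma x_r$ and $v=x_r$ we have $\la v|\gamma u\ra=\|u\|^2=\la
x_r|\gamma^2x_r\ra$. Hence \eqref{rankone} and (P) give
\begin{align*}
\nG{\,|\gamma x_r\ra\la x_r|\,}^2
\leq\la x_r|\gamma^2x_r\ra\,\la x_r|(\gamma-\gamma^2)x_r\ra .
\end{align*}
The series $\gamma X=\sum_r|\gamma x_r\ra\la x_r|$ converges in operator norm,
as $\gamma$ is compact. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation*}
\nG{\gamma X}\leq\Big(\sum_r\la x_r|\gamma^2x_r\ra\Big)^{\frac12}
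\Big(\sum_r\la x_r|(\gamma-\gamma^2)x_r\ra\Big)^{\frac12}
=a\sqrt{b-a^2}. \qedhere
\end{equation*}
\end{proof}

\subsection{Estimation of $(1-\gamma)X$}

\begin{lem}\label{lem:large}
$\nG{(1-\gamma)X}^2\geq b-e-2a^2$.
\end{lem}

\begin{proof}
Let $A:=(1-\gamma)X$. The first and the last term of \eqref{defG} do not
change when $A$ is replaced by $A^*$, because $\Ex\,\Gamma\,\Ex=\Gamma$ and
$\gamma=\gamma^*$. So, by (G),
\begin{align*}
\nG{A}^2\ \geq\ \nG{A}^2-\nG{A^*}^2\ =\ \trA{A^*A\gamma}-\trA{AA^*\gamma}.
\end{align*}
Here $\trA{AA^*\gamma}=\trA{X\gamma(1-\gamma)^2}\leq a^2$. Writing
$(1-\gamma)^2=1-\gamma-(\gamma-\gamma^2)$, we also have
\begin{align}\label{d}
\trA{A^*A\gamma}=b-e-d,\qquad d:=\trA{X\gamma X(\gamma-\gamma^2)},
\end{align}
and $0\leq d\leq a^2$ since $0\leq X\gamma X\leq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of \eqref{trivial}, we may assume that $3a<\min\{1;b\}$, and it
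remains to show $D\leq3ab$. We may also assume $D>0$, so that
$\nG{X}\leq\sqrt b$ by \eqref{D}. The two lemmas and the triangle inequality
yield
\begin{align*}
b-e-2a^2\ \leq\ \nG{X-\gamma X}^2\ \leq\ \big(\nG{X}+a\sqrt b\,\big)^2
\ \leq\ \nG{X}^2+2ab+a^2b .
\end{align*}
By \eqref{D}, this means
\begin{equation*}
D\ \leq\ 2ab+a^2b+2a^2\ \leq\ 2ab+\tfrac13ab+\tfrac23ab\ =\ 3ab. \qedhere
\end{equation*}
\end{proof}


\section{The Optimal Constant}\label{sec:sharp}

The leading term $2ab$ in the last line is in fact the whole bound.

\begin{thm}\label{sharp}
Theorem~\ref{main} remains true with $C=2$. If $\dim\fh=\infty$, no smaller
constant works for all $N$, even for $N$-representable pairs.
\end{thm}

The two assertions are proved in the next two subsections. We keep the
notation of Section~\ref{sec:proof} and set $k:=a\sqrt{b-a^2}$.

\subsection{Refined Estimation of $(1-\gamma)X$}

Only Lemma~\ref{lem:large} has to be replaced. The last step in the following
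proof is the analogue, for $\gamma$ and $1-\gamma$, of the key inequality for
spectral projections in \cite[Section~4.1]{BKM}.

\begin{lem}\label{lem:refined}
$\nG{(1-\gamma)X}^2\geq b-e-d-a^4-k^2$.
\end{lem}

\begin{proof}
Let $A:=(1-\gamma)X$, so that $\trA{A\gamma}=a^2$. By \eqref{defG} and
\eqref{d}, we have to show that the real number $\trB{(A^*\otimes A)\Gamma}$
is at least $-k^2$. Put $u_r:=\gamma x_r$ and $v_r:=x_r-u_r$. The series
$A=\sum_s|v_s\ra\la x_s|$ and its adjoint converge strongly, and $\Gamma$ is
trace class. Therefore
\begin{align*}
\trB{(A^*\otimes A)\Gamma}
=\lim_{n\to\infty}\sum_{r,s\leq n}
\mathrm{Re}\,\la v_r\otimes x_s|\Gamma(x_r\otimes v_s)\ra .
\end{align*}
Now $\mathrm{Re}\,\la\Phi|\Gamma\Psi\ra\geq-\frac14\nP{\Phi-\Psi}^2$ by
polarization, and
$v_r\otimes x_s-x_r\otimes v_s=v_r\otimes u_s-u_r\otimes v_s$. Since $\Ex$
preserves $\nP{\cdot}$, each summand is at least
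$-\frac12\nP{u_s\otimes v_r}^2-\frac12\nP{u_r\otimes v_s}^2$. Finally,
\eqref{rankone} and (G) give
\begin{equation*}
\sum_{r,s}\nP{u_r\otimes v_s}^2
\leq\sum_{r,s}\|u_r\|^2\la v_s|\gamma v_s\ra
=(b-a^2)\,\trA{X\gamma(1-\gamma)^2}\leq k^2. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of \eqref{corr} with $C=2$]
By \eqref{trivial}, it suffices to show $D\leq 2ab$ when $a<\frac12$ and
$D>0$. Put $w:=\nG{X}$ and $m:=\sqrt{b-e}$, so that $D=m^2-w^2$ and $w<m$.
Lemmas~\ref{lem:small} and~\ref{lem:refined} give
$m^2-d-a^4-k^2\leq(w+k)^2$, that is, $D\leq2k(w+k)+d+a^4$. If $w+k\leq m$, it
follows that
\begin{align}\label{almost}
D\leq2km+d+a^4 .
\end{align}
If $w+k>m$, then $D=(m-w)(m+w)\leq2km$, and \eqref{almost} holds as well.

The Hilbert--Schmidt norm of $X\gamma X$ is $\sqrt e$, so
$X\gamma X\leq\sqrt e\,X$. By the inequality of arithmetic and geometric
means,
\begin{align*}
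d\leq a^2\sqrt e\leq\tfrac12(ae+a^3),\qquad
2km=2a\sqrt{(b-a^2)(b-e)}\leq2ab-a^3-ae .
\end{align*}
Thus \eqref{almost} yields $D\leq2ab-\frac12a^3+a^4\leq2ab$.
\end{proof}

\subsection{Trial States}

\begin{proof}[Proof of optimality]
Let $N\geq2$ and let $f_1,\dots,f_N,g_1,\dots,g_N\in\fh$ be orthonormal. Let
$\Phi:=f_1\wedge\dots\wedge f_N$ be the normalized Slater determinant, and
obtain $\Phi_{rs}$ from it by putting $g_r,g_s$ in the places of $f_r,f_s$.
For $0<p<1$ and small $\theta>0$, consider the pure state and the projection
given by
\begin{gather*}
\Psi:=\cos\theta\;\Phi-\sin\theta\,\binom N2^{-1/2}\sum_{r<s}\Phi_{rs},\\
X:=\sum_{r=1}^N|x_r\ra\la x_r|,\qquad x_r:=\sqrt p\,f_r+\sqrt{1-p}\,g_r .
\end{gather*}
Any two of the determinants in $\Psi$ differ in at least two orbitals. Hence
$\gamma$ is diagonal, with $\gamma g_r=\lambda g_r$,
$\gamma f_r=(1-\lambda)f_r$ and $\lambda=\frac2N\sin^2\theta$. For fixed $N$
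and $p$, this gives
\begin{align*}
a=\sqrt2\,\theta+O(\theta^3),\quad b=Np+O(\theta^2),\quad
b^2-e=N(N-1)p^2+O(\theta^2).
\end{align*}
Let $W:=\sum_{i\neq j}X_iX_j$. From $Xf_r=pf_r+\sqrt{p(1-p)}\,g_r$ we read off
$\la\Phi|W\Phi\ra=N(N-1)p^2$ and $\la\Phi_{rs}|W\Phi\ra=2p(1-p)$. By
\eqref{rdm} and \eqref{D},
\begin{align*}
D=b^2-e-\la\Psi|W\Psi\ra=2\theta\,p(1-p)\sqrt{2N(N-1)}+O(\theta^2).
\end{align*}
So $D/(ab)\to2(1-p)\sqrt{1-1/N}$ as $\theta\to0$. This limit is arbitrarily
close to $2$ for small $p$ and large $N$.
\end{proof}


\section{Summary}

The correlation estimate rests on the identity $D=b-e-\nG{X}^2$, the
elementary bound \eqref{trivial}, and the two inequalities
\begin{align*}
\nG{\gamma X}^2\leq a^2b,\qquad \nG{(1-\gamma)X}^2\geq b-e-2a^2 .
\end{align*}
Together they give $D\leq b\min\{1;3a\}$ for every admissible pair obeying (G)
and (P), whatever the rank of $X$.

This contains each form of the estimate stated in \cite{BKM}. In place of
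$3a$, Theorem~5.1 there has $10a$, while Theorem~4.1 and its restatement in
Section~5 have expressions that are at least $38a^2+4\sqrt2\,a$. By
Remark~\ref{rem:rep}, it also contains the estimate \eqref{corr} of
\cite{B92}. Theorem~\ref{sharp} shows in addition that further
representability conditions cannot lower the universal constant in
\eqref{corr} below the value $2$ already implied by (G) and (P).


\end{document}
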